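\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,lmodern}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\title{On MDS codes of minimum distance above $q/2$\\ in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\eps>0$. We prove that, for all sufficiently large even $q$, every linear
$[n,k]$ maximum distance separable (MDS) code over $\F_q$ with $k\ge\eps q$ and
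$n-k\ge(\frac12+\eps)q$ is a generalized Reed--Solomon code.
The constant $\frac12$ cannot be lowered.
\end{abstract}

\section{Introduction}

A linear $[n,k]$ code over $\F_q$ is \emph{MDS} if its minimum distance is
$n-k+1$. The columns of a generator matrix then form an \emph{arc} in
$\PG(k-1,q)$, that is, a set of points no $k$ of which lie in a hyperplane.
The standard examples are the \emph{generalized Reed--Solomon} (GRS) codes,
where we allow $\infty$ as an evaluation point. Their arcs are the subsets of
normal rational curves.

Segre~\cite{Segre55} asked how large an arc can be, when every $(q+1)$-arc is a
normal rational curve, and for which $n$ every $n$-arc lies on such a curve.
For even $q$, Chen and Huang~\cite{CH26} and, independently,
Kumar~\cite{Kumar26} answered the first question: an MDS code with
$2\le k\le n-2$ has $n\le q+1$ unless $k\in\{3,q-1\}$, in which case
$n\le q+2$. Chen, Huang, Wu and Zhang~\cite{CHWZ26} have since proved the MDS
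conjecture in every characteristic. Han and Duan~\cite{HD26} answered the
second question for even $q\ge2^{15}$, by showing that every $[q+1,k]$ MDS code
with $5\le k\le q-4$ is GRS. They treat odd $q$ in~\cite{HD26odd}.

The third question is the strongest, since an arc on a normal rational curve has
at most $q+1$ points. For even $q$ and $k\ge5$, Storme and Thas~\cite{ST93},
improving on Bruen, Thas and Blokhuis~\cite{BTB88}, proved containment for
$n\ge q+k-\frac12\sqrt q+O(1)$. This covers only dimensions $O(\sqrt q)$ and
lengths $q-O(\sqrt q)$. For dimensions proportional to $q$, we lower the
threshold to $q/2+k+o(q)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $q_0$ with the following property. Let $q\ge q_0$
be a power of two, and let $\cC$ be a linear $[n,k]$ MDS code over $\F_q$ with
\[
 \min\{k,n-k\}\ge\eps q,\qquad \max\{k,n-k\}\ge\bigl(\tfrac12+\eps\bigr)q.
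\]
Then $\cC$ is a GRS code.
\end{theorem}

In this range the bound $n\le q+1$ of~\cite{CH26} becomes a complete
classification, which reaches down to length $(\frac12+2\eps)q$. The proof uses
neither that bound nor the classification at length $q+1$.

The constant $\frac12$ cannot be replaced by a smaller one. Let $k$ be odd with
$3\le k<q/4$, and evaluate $1,X,\ldots,X^{k-2},X^k$ at the $q/2$ elements of
absolute trace one. Each maximal minor is a Vandermonde determinant times a sum
of $k$ such elements, so the code is MDS. The coordinatewise products of pairs
of codewords span a space of dimension $2k$, whereas for a GRS code this
dimension is at most $2k-1$. For $k$ close to $\eps q$ we obtain non-GRS codes
with $n-k$ close to $(\frac12-\eps)q$. Theorem~\ref{thm:main} leaves open the
cases $\min\{k,n-k\}=o(q)$ and $\max\{k,n-k\}\le(\frac12+o(1))q$, and we do not
estimate $q_0$.

The proof starts from square-root interpolation: on the projection of the arc to
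a line, the square root of a codeword is a polynomial of degree at most $q/2$.
This idea is due to Chen and Huang~\cite{CH26} and Kumar~\cite{Kumar26}, and we
use it in the form given by Han and Duan~\cite{HD26}. Our main new tool is a
higher-order version, which interpolates many \emph{powers} of the codewords.
It places a positive proportion of the arc on curves of small degree relative to
$q$. Comparing Frobenius twists lowers this degree, and a Pl\"unnecke inequality
then makes it bounded. A monodromy argument identifies the curve. The plan of
first finding a curve of bounded degree through a projection also appears
in~\cite{HD26}, where a quartic is obtained from a dimension count at length
$q+1$.

Section~2 contains the preliminaries, and Section~3 proves the interpolation
identities. Section~4 constructs the curves. Section~5 shows that they are normal
rational curves and deduces Theorem~\ref{thm:main}.

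\section{Preliminaries}

This section fixes the notation and records four general lemmas. The first
collects known facts; see~\cite{BL19} for (1) and (2), and Seroussi and
Roth~\cite{SR86} for (3).

\begin{lemma}\label{lem:grs}
\begin{enumerate}
\item The dual of an MDS code is MDS, and the dual of a GRS code is GRS.
\item Two normal rational curves in $\PG(r-1,q)$ with $r+2$ common points coincide.
\item If $j\ge3$ and $q$ is even, an arc in $\PG(j,q)$ with at least $q/2+j$
points on a normal rational curve is contained in that curve.
\end{enumerate}
\end{lemma}

By duality we may assume throughout that
\[
 0<\eps\le\tfrac12,\qquad m=q/2,\qquad k\ge\eps q,\qquad n-k\ge m+\eps q.
\]
We always take $q$ large in terms of all the constants introduced. Let
$\cA\subset V=\F_q^k$ be the set of columns of a generator matrix of $\cC$. For
$\Lambda\subset\cA$, write $\cA/\Lambda$ for the image of $\cA\setminus\Lambda$
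in $\PP(V/\langle\Lambda\rangle)$. It is the arc of the code shortened on
$\Lambda$. Put $N=n-k+2$. A projection to $\PG(3,q)$ has $N+2$ points, and arcs
in $\PG(3,q)$ have at most $q+1$ points~\cite{Casse69}. Together with the
elementary bound $k\le q-1$, this gives
\begin{equation}\label{eq:N}
 m+\eps q+2\le N\le q-1,\qquad k/n\le 2/3.
\end{equation}

Let $\F$ be an algebraic closure of $\F_q(Y_u:u\in\cA)$, where the $Y_u$ are
indeterminates. Curves are taken over $\F$. Vectors are multiplied
coordinatewise, and the product of two subspaces is the span of the products of
their elements.

The next lemma is a standard gluing statement; planar versions appear
in~\cite{CH26,HD26}. For hyperplanes in general position in $\PP^j$, a
\emph{vertex} is an intersection of $j$ of them and a \emph{line} is an
intersection of $j-1$ of them.

\begin{lemma}\label{lem:glue}
Take at least $d+j$ hyperplanes in general position in $\PP^j$, and fix a
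representative vector for each vertex. A function on these vectors that agrees
on every line with a form of degree $d$ is the restriction of a unique form of
degree $d$.
\end{lemma}
\begin{proof}
Call $d+j$ of the hyperplanes old and the others new. Each product of $d$ old
equations is nonzero at exactly one vertex of the old arrangement. These
$\binom{d+j}{j}$ products are therefore a basis of the forms of degree $d$, and a
unique form $G$ has the prescribed values at the old vertices. A vertex on
$i\ge1$ new hyperplanes lies on a line containing $d+i$ vertices that are on only
$i-1$ new hyperplanes. By induction on $i$, the form $G$ has the prescribed value
at every vertex.
\end{proof}

The \emph{bidegree} of $R\in\F[X,Z]$ is $(\deg_XR,\deg_ZR)$. By B\'ezout's
theorem on $\PP^1\times\PP^1$, coprime polynomials of bidegrees $(a_1,a_2)$ and
$(a_1',a_2')$ have at most $a_1a_2'+a_1'a_2$ common zeros.

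\begin{lemma}\label{lem:grid}
Let $T\subset\F^2$ be finite, and let $\mathcal R$ be the space of functions on
$T$ given by polynomials of bidegree at most $(2d_1,2d_2)$. Suppose that
$\dim\mathcal R\le H\le d_1d_2$. Then there is a nonzero $R$ of bidegree at most
$(H/d_2,H/d_1)$ such that $\mathcal R$ contains the indicator function of every
point of $T$ at which $R\ne0$.
\end{lemma}
\begin{proof}
Counting monomials gives nonzero polynomials $P,Q$ vanishing on $T$, of bidegrees
at most $(H/d_2,d_2)$ and $(d_1,H/d_1)$. Let $R=\gcd(P,Q)$, and let
$\mathbf a,\mathbf a'$ be the bidegrees of $P/R$ and $Q/R$. These quotients define
a finite subscheme of $\PP^1\times\PP^1$ containing every point of $T$ at which
$R\neq0$. Its ideal sheaf $\mathcal I$ has the resolution
\[
 0\to\mathcal O\to\mathcal O(\mathbf a)\oplus\mathcal O(\mathbf a')
 \to\mathcal I(\mathbf a+\mathbf a')\to0,
\]
so $H^1(\mathcal I(\mathbf a+\mathbf a'))=0$. Hence each of these points is
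separated from the others by a polynomial of bidegree at most
$\mathbf a+\mathbf a'$. Its product with $R$ has bidegree at most $(2d_1,2d_2)$.
\end{proof}

We also need a linear form of Pl\"unnecke's inequality, due to
Lecouvey~\cite{Lec14}. The argument is that of Petridis~\cite{Pet12}.

\begin{lemma}\label{lem:plu}
Let $U\ne0$ and $W\ni1$ be subspaces of $\F^T$, where $T$ is finite. If
$\dim UW\le\kappa\dim U$, then $\dim zW^2\le\kappa^2\dim U$ for some nonzero $z\in U$.
\end{lemma}
\begin{proof}
Choose $0\ne U_0\subseteq U$ minimizing $\kappa_0=\dim U_0W/\dim U_0$. We claim
that $\dim U_0WE\le\kappa_0\dim U_0E$ whenever $E$ is spanned by invertible
elements. Adjoin an invertible $w$ to $E$ and put $U_1=\{z\in U_0:zw\in U_0E\}$.
Then $\dim U_0E$ increases by $\dim U_0-\dim U_1$, while $\dim U_0WE$ increases by
at most $\dim U_0W-\dim U_1W\le\kappa_0(\dim U_0-\dim U_1)$. This proves the
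claim by induction. Since $\F$ is infinite and $1\in W$, we may take $E=W$.
\end{proof}

\section{Square-root interpolation and its higher-order form}

This section shows that suitable multiples of powers of codewords lie in a
Reed--Solomon code of codimension proportional to $q$.

Call a $(k-2)$-subset $A\subset\cA$ an \emph{axis}. For each axis, fix a basis
$\alpha_0,\alpha_1$ of the functionals vanishing on $A$ such that $\alpha_0$
vanishes nowhere on $A^c=\cA\setminus A$. This is possible because $|A^c|=N\le q$.
For $u\in A$, fix $\alpha_u\in V^*$ equal to one at $u$ and zero on
$A\setminus\{u\}$. Put
\[
 x_b=\alpha_1(b)/\alpha_0(b),\qquad y_u(b)=\alpha_u(b)/\alpha_0(b)\qquad(b\in A^c).
\]
The $x_b$ are distinct. Let $\RS(d)\subseteq\F^{A^c}$ consist of the vectors
$P(x)$ with $\deg P\le d$. Let $\cC'\subseteq\Fb^{\,\cA}$ be the span of the
coordinatewise square roots of the words of $\cC$. It is an $[n,k]$ MDS code.
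The following lemma and its proof are taken from~\cite[Lemma~3.5]{HD26}.

\begin{lemma}\label{lem:sqrt}
For every axis $A$ and every $z\in\cC'$, there is a form of degree $m$ on
$V/\langle A\rangle$ whose value at each $b\in A^c$ is $z_b$.
\end{lemma}
\begin{proof}
For the square roots of $\alpha_0$ and $\alpha_1$, take $\alpha_0^m$ and
$\alpha_1^m$. By linearity it remains to treat $\alpha_u$ for $u\in A$. The $N$
lines $x_bX_0+X_1+y_u(b)X_2=0$ are in general position, since
$\cA/(A\setminus\{u\})$ is an arc. On the line indexed by $b$ consider
\[
 F_b=\sqrt{x_b}\,X_0X_2^{m-1}+\sqrt{y_u(b)}\,X_0^m.
\]
The lines indexed by $b,b'$ meet at a rational point $(\xi_0,\xi_1,1)$ with
$(x_b+x_{b'})\xi_0=y_u(b)+y_u(b')$. There
$(F_b+F_{b'})^2=(x_b+x_{b'})\xi_0^2+(y_u(b)+y_u(b'))\xi_0=0$.
As $N\ge m+2$, Lemma~\ref{lem:glue} gives a form $F$ of degree $m$ that restricts
to $F_b$ on each line. Then $F(1,x_b,0)=\sqrt{y_u(b)}$, so
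$F(\alpha_0,\alpha_1,0)$ is the required form.
\end{proof}

Fix an axis $A$ and scale the columns so that $\alpha_0=1$ on $A^c$. An element
$c\in\cC'\otimes\Fb[X]$ has polynomial coordinates $c_w$ for $w\in\cA$. We say
that $c$ has \emph{order at least $l$} if, for some vector $\lambda$,
\begin{equation}\label{eq:order}
 c_b(X)\equiv\lambda_b(X-x_b)^l\pmod{(X-x_b)^{l+1}}\qquad\text{for all }b\in A^c.
\end{equation}
Let $e+1$ be the power of two in $(\eps q/8,\eps q/4]$. For $0\le l\le e$, let
$M_l$ be the space of vectors $\lambda$ that arise in \eqref{eq:order} with
$\deg c\le e$, and let $B_l\subseteq A^c$ be its support. Define
\[
 B_A=\{b\in A^c: b\in B_l\text{ for at least }\eps(e+1)/2\text{ values of }l\}.
\]
By the \emph{digits} of an integer we mean the positions of the ones in its binary
expansion.

\begin{lemma}\label{lem:orders}
We have $|B_A|\ge\eps q/2$. If every digit of $i$ is a digit of $l$, then
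$M_l\subseteq M_i$.
\end{lemma}
\begin{proof}
The tuples $(c_b)_{b\in A^c}$ with $\deg c\le e$ form a space of dimension
$\min\{k,N\}(e+1)$. Filtering it by order gives the quotients $M_0,\ldots,M_e$.
Hence the average of $|B_l|$ is at least $\eps q$. The points outside $B_A$
contribute at most $\eps q/2$ to this average, which proves the first assertion.
For the second, apply the Hasse derivative of order $l-i$ to \eqref{eq:order}.
The coefficient $\binom{l}{i}$ is odd by Lucas' theorem.
\end{proof}

We now glue products of coordinates over a larger projection and expand the
result along one line. For a nonempty $J\subseteq A$, put
$f_J=\sum_{u\in J}Y_uy_u\in\F^{A^c}$.

\begin{proposition}\label{prop:key}
Let $\lambda\in M_i$. Let $\tilde c\in\cC'\otimes\Fb[X]$ have order at least $i+1$
and degree at most $\tilde e$, where $|J|\tilde e\le\eps q/4$. Put
$\varphi=\prod_{u\in J}\tilde c_u$. Then
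\[
 \varphi(x)\,\lambda\,f_J^{\,i}\in\RS(m+\eps q/2).
\]
\end{proposition}
\begin{proof}
Let $c$ give $\lambda$ as in \eqref{eq:order}. Put $\Lambda=A\setminus J$,
$j=|J|+1$ and $d=m+e+|J|\tilde e$, so that $d\le m+\eps q/2<N$. The functionals
vanishing on $\Lambda$ are
\[
 \xi=X_0\alpha_0+X_1\alpha_1+\sum_{u\in J}Y_u\alpha_u .
\]
In the corresponding space $\PP^j$, the $N+j-1$ hyperplanes $H_w=\{\xi(w)=0\}$,
$w\notin\Lambda$, are in general position. Represent the vertex of a $j$-set $I$ by
$\xi_I=\det(\Lambda,I,\cdot)$. No ordering is needed in characteristic two. Scale
the determinant so that $\xi_{J\cup\{b\}}=x_b\alpha_0+\alpha_1$ for $b\in A^c$.
Homogenize $c$ and $\tilde c$ to degrees $e$ and $\tilde e$, with $X=X_0/X_1$, and
consider the function
\begin{equation}\label{eq:vertex}
 \xi_I\longmapsto\sum_{w\in I}c_w(\xi_I)\prod_{w'\in I\setminus\{w\}}\tilde c_{w'}(\xi_I).
\end{equation}
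On the line of a $(j-1)$-set $I_0$, the map $w\mapsto\xi_{I_0\cup\{w\}}$ is a linear
isomorphism from $V/\langle\Lambda\cup I_0\rangle$. In each term of
\eqref{eq:vertex}, exactly one factor is indexed by the varying point. By
Lemma~\ref{lem:sqrt} for the axis $\Lambda\cup I_0$, the function agrees on this line
with a form of degree $d$. By Lemma~\ref{lem:glue} it extends to a form $G$ of
degree $d$.

Fix $b\in A^c$. The same construction inside $H_b$ gives a form $G'$ with values
$\prod_{w\in I\setminus\{b\}}\tilde c_w(\xi_I)$, and a form $G''$ whose values are
the sum \eqref{eq:vertex} with the indices restricted to $I\setminus\{b\}$.
Uniqueness in Lemma~\ref{lem:glue} gives
\[
 G|_{H_b}=c_bG'+\tilde c_bG'',\qquad G'(\xi_{J\cup\{b\}})=\varphi(x_b).
\]
In the chart $X_1=1$, the hyperplane $H_b$ is given by $X=x_b+f_J(b)$, and $f_J(b)$
is a linear form in $Y=(Y_u)_{u\in J}$. The orders of $c$ and $\tilde c$ therefore give
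\begin{equation}\label{eq:expand}
 G\bigl(x_b+f_J(b),Y\bigr)=\varphi(x_b)\lambda_bf_J(b)^i
 +(\text{terms of degree}>i\text{ in }Y).
\end{equation}
Write $G=\sum_hG_h(X,Y)$ with $G_h$ homogeneous of degree $h$ in $Y$. If
$G_0=\cdots=G_{h-1}=0$, the part of degree $h$ on the left of \eqref{eq:expand} is
$G_h(x_b,Y)$. For $h<i$ this vanishes at $N>d$ values $x_b$, so $G_h=0$. Consequently
$G_i(x_b,Y)=\varphi(x_b)\lambda_bf_J(b)^i$ for every $b\in A^c$, and
$\deg_XG_i\le d$.
\end{proof}

\section{Curves through the projected arc}

We next convert Proposition~\ref{prop:key} into polynomial equations, and then reduce
their degrees in two steps. For $0<\vartheta<\eps$ put
\[
 p(\vartheta)=\lceil(2/\eps)\log(4/\vartheta)\rceil,\qquad
 \rho(\vartheta)=p(\vartheta)\lceil9/\eps\rceil.
\]
An integer $s\ge0$ is a \emph{$(\vartheta,\eta)$-good level} for $f\in\F^{A^c}$ if some
nonzero $R\in\F[X,Z]$ of bidegree at most $(\eta q,\rho(\vartheta))$ satisfies
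$R(x_b,f(b)^{2^s})=0$ for all but at most $\vartheta q$ points $b\in B_A$.

\begin{lemma}\label{lem:levels}
For $0<\vartheta,\eta<\eps$ there is an integer $C=C(\vartheta,\eta)$ such that the
following holds for every fixed $S$ and all large $q$. Let $\tilde c$ have order at least
$2^S$ and degree at most $\tilde e$. Let $J\subseteq A$ be nonempty, with
$|J|\tilde e\le\vartheta q/4$ and $\tilde c_u\ne0$ for all $u\in J$. Then fewer than $C$
levels $s<S$ fail to be $(\vartheta,\eta)$-good for $f_J$.
\end{lemma}
\begin{proof}
Put $p=p(\vartheta)$, $d_1=\lfloor\eps q/8\rfloor$,
$d_2=\lceil\max\{p/\eta,9/\eps\}\rceil$ and $C_1=\lceil16p^2d_2/\vartheta\rceil$.
We show that every set $\Sigma$ of $C$ levels below $S$ contains a good one.

Choose $l_1,\ldots,l_p$ independently and uniformly from $\{0,\ldots,e\}$. The expected
number of points of $B_A$ outside $\bigcup_\nu B_{l_\nu}$ is at most
$(1-\eps/2)^pq\le\vartheta q/4$. So with probability at least $1/2$ there are at most
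$\vartheta q/2$ of them. Each $s\in\Sigma$ is a digit of all the $l_\nu$ with probability
$2^{-p}$, independently for different $s$. If $C$ is large in terms of $p$ and $C_1$, we
can therefore fix the $l_\nu$ so that at most $\vartheta q/2$ points are uncovered and the
set $\Sigma_1\subseteq\Sigma$ of common digits has at least $C_1$ elements.

Choose $\lambda_\nu\in M_{l_\nu}$ with support $B_{l_\nu}$, and put
$\psi_\nu=\varphi(x)\lambda_\nu$, where $\varphi=\prod_{u\in J}\tilde c_u\neq0$. Let
$W_{\nu,s}$ be the span of the vectors $\psi_\nu x^af_J^i$, where $a\le d_1$ and all digits
of $i$ lie in $\Sigma_1\cap[0,s)$. Lemma~\ref{lem:orders} and Proposition~\ref{prop:key} give
\begin{equation}\label{eq:W}
 W_{\nu,s}\subseteq\RS(m+\eps q/2+d_1).
\end{equation}
These spaces increase with $s$ and have dimension at most $q$. Hence there is an
$s\in\Sigma_1$ such that, with $g=f_J^{2^s}$ and $h=\lfloor pq/C_1\rfloor$,
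\[
 \dim(W_{\nu,s}+gW_{\nu,s})\le\dim W_{\nu,s}+h\qquad(1\le\nu\le p).
\]
Fix $\nu$. The vectors $w\in W_{\nu,s}$ with $g^iw\in W_{\nu,s}$ for all $i\le2d_2$ form a
subspace of codimension at most $2d_2h\le\vartheta q/(8p)\le d_1$. This subspace therefore
contains $P(x)\psi_\nu$ for some nonzero polynomial $P$ of degree at most $\vartheta q/(8p)$.

By Lagrange interpolation, the vector with entries $\omega_b=\prod_{b'\ne b}(x_b-x_{b'})^{-1}$
is orthogonal to $\RS(N-2)$. Since $m+\eps q/2+3d_1\le N-2$, it follows from \eqref{eq:W} that
$\omega P(x)\psi_\nu$ is orthogonal to $x^ag^i$ for all $a\le2d_1$ and $i\le2d_2$. The span of
these monomials thus contains no indicator function of a point in the support of
$P(x)\psi_\nu$. Lemma~\ref{lem:grid} with $H=q$ gives a nonzero $R_\nu$ of bidegree at most
$(\eta q/p,9/\eps)$ that vanishes at $(x_b,g(b))$ throughout this support. The product
$R_1\cdots R_p$ misses at most $\vartheta q/2+\vartheta q/4+\vartheta q/8$ points of $B_A$.
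Hence $s$ is good.
\end{proof}

Since $\rho(\vartheta)$ grows only logarithmically, we can fix $\theta>0$ such that
\begin{equation}\label{eq:theta}
 80\rho\sqrt\theta\le\eps,\qquad\text{where }\rho=\rho(\theta).
\end{equation}
To supply $\tilde c$, put $\tilde e_S=2^S\lceil1/(\theta\eps)\rceil$. Among the elements of
$\cC'\otimes\Fb[X]$ of degree at most $\tilde e_S$, those of order at least $2^S$ have
codimension at most $2^Sq$. Let $E_A(S)$ be the set of $u\in A$ at which all of them have zero
coordinate. Any $k$ coordinates of $\cC'$ are independent, so $|E_A(S)|\tilde e_S\le2^Sq$. Thus
\begin{equation}\label{eq:E}
 |E_A(S)|\le\theta k,
\end{equation}
and a general such element $\tilde c$ has $\tilde c_u\ne0$ for every $u\in A\setminus E_A(S)$.

The first reduction uses a long run of good levels for the individual $y_u$ to extract roots
on a common curve. The essential point below is the inequality $K^3\delta\le\theta^2$.

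\begin{proposition}\label{prop:curves}
There are $K\ge1$ and $\delta>0$ with $K^3\delta\le\theta^2$, taken from a finite list depending
only on $\eps$ and $\theta$, and subsets $G_A\subseteq A$, with the following properties.
\begin{enumerate}
\item The average of $|A\setminus G_A|$ over all axes is at most $3\theta k$.
\item If $J\subseteq G_A$ and $1\le|J|\le\delta q$, then in $\cA/(A\setminus J)$ all but at most
$4\theta q$ points of $B_A$ lie on a union of at most $\rho$ irreducible curves. The degrees of
these curves sum to at most $K\delta q$. The function $x=\alpha_1/\alpha_0$ is nonconstant on each
of them, and its degrees on them sum to at most $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\theta'=\theta/(2\rho)$, $\rho'=\rho(\theta')\ge\rho$, $\eta=\theta/(16\rho^2\rho')$ and
$C=\max\{C(\theta,\eta),C(\theta',\eta)\}$. Let $s_*$ be a large integer, to be chosen at the end.

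\smallskip\noindent\textbf{Step 1: A run of good levels.}
Consider the intervals $[4^is_*,4^{i+1}s_*)$ for $0\le i<\lceil C/\theta\rceil$, and let $S_*$ be the
right endpoint of the last one. For $u\in A\setminus E_A(S_*)$, Lemma~\ref{lem:levels} with
$J=\{u\}$ shows that fewer than $C$ levels below $S_*$ fail to be $(\theta',\eta)$-good for $y_u$.
Hence one of the intervals, say $[s_0,S)$ with $S=4s_0$, contains such a level for at most a fraction
$\theta$ of these pairs $(A,u)$. Let $G_A$ consist of those $u\in A$ outside $E_A(S_*)\cup E_A(S)$ for
which every level in $[s_0,S)$ is $(\theta',\eta)$-good. Then (1) follows from \eqref{eq:E}.
Put $\delta=\theta/(4\tilde e_S)$.

\smallskip\noindent\textbf{Step 2: A common curve at a high level.}
Let $J$ be as in (2). Lemma~\ref{lem:levels} gives a $(\theta,\eta)$-good level $s$ for $f_J$ with
$S-\rho-C\le s<S-\rho$. Let $R$ be the corresponding polynomial. Discard the irreducible factors of $R$
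that do not involve $Z$, and those that vanish at fewer than $\theta q/\rho$ points of $B_A$. At most
$\rho$ factors remain, and they account for all but $(2\theta+\eta)q$ points of $B_A$.

Write a remaining factor as $R_1(X,Z^{2^i})$ with $\partial_ZR_1\ne0$. Put $t=s+i<S$ and $\tau=2^t$.
The irreducible polynomial $R_1$ satisfies
\begin{equation}\label{eq:R1}
 R_1\Bigl(x_b,\sum_{u\in J}Y_u^\tau y_u(b)^\tau\Bigr)=0
\end{equation}
at a set of at least $\theta q/\rho>2\rho\eta q$ points $b\in B_A$. By B\'ezout's theorem, these linear
conditions determine $R_1$ up to a scalar among polynomials of at most its bidegree. We may therefore take
its coefficients in $\F_q(Y_u^\tau:u\in J)$. Following Kronecker's classical parametrization, apply the
derivation $\partial_u=\partial/\partial(Y_u^\tau)$ of this field to \eqref{eq:R1}. This gives
$\partial_uR_1=y_u(b)^\tau\,\partial_ZR_1$ at each of the points.

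Let $\K$ be the function field of $R_1=0$ over $\F$, and put $z_u=\partial_uR_1/\partial_ZR_1\in\K$. The
numerators and the common denominator have bidegree at most that of $R_1$. Hence the poles of all the $z_u$
are bounded by one divisor $\Delta$ of degree at most $2\rho\eta q\le q$. Discard the at most $2\rho\eta q$
points where $\partial_ZR_1=0$. The remaining points $b$ are smooth on $R_1=0$, and $z_u$ takes the value
$y_u(b)^\tau$ there. Over all the factors, we have now lost at most
$(2\theta+\eta+2\rho^2\eta)q\le4\theta q$ points of $B_A$.

\smallskip\noindent\textbf{Step 3: Extracting roots.}
Put $\hat y_u=z_u^{1/\tau}$. We claim that $\hat y_u^{2^i}$ has degree at most $\rho'$ over $\F(x)$ for
$s_0\le i\le t$. This is clear for $i=t$. Suppose it holds for $i+1$, and let $P_i$ be the irreducible relation
between $x$ and $\hat y_u^{2^i}$. Then $\deg_ZP_i\le2\rho'$. Moreover $P_i$ divides $P_t(X,Z^{2^{t-i}})$, so
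$\deg_XP_i\le\deg\Delta\le2\rho\eta q$. The polynomial $P_i$ vanishes at $(x_b,y_u(b)^{2^i})$ for the remaining
points $b$. Level $i$ is $(\theta',\eta)$-good for $y_u$, and the corresponding polynomial has at least
\[
 \frac{\theta q}{\rho}-2\rho\eta q-\theta'q\ge\frac{3\theta q}{8\rho}>4\rho\rho'\eta q
\]
zeros in common with $P_i$. By B\'ezout's theorem it is divisible by $P_i$. Thus $\deg_ZP_i\le\rho'$, which
proves the claim.

Put $\sigma=2^{s_0+\rho'}$, so that $\sigma\le\tau$ when $s_*$ is large. By the claim for $i=s_0$, the element
$\hat y_u^\sigma$ is separable over $\F(x)$. It is also purely inseparable over $\K$, and hence belongs to $\K$.
Its poles are bounded by $(\sigma/\tau)\Delta$. Therefore, on the curve with function field $\K^{1/\sigma}$, the
function $x$ has degree at most $\rho\sigma$, and the poles of all the $\hat y_u$ are bounded by one divisor of
degree at most $\sigma q/\tau$. The image of this curve under $(1:x:(\hat y_u)_{u\in J})$ contains the remaining
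points $b$ and has degree at most
\[
 \rho\sigma+\sigma q/\tau\le 2^{\rho+C+1}\sigma\,2^{-S}q.
\]
Since $\delta$ is a fixed multiple of $2^{-S}$, assertion (2) holds with $K=\kappa2^{s_0}$ for a constant $\kappa$
independent of $s_*$. Finally $K^3\delta\le\kappa^32^{-s_0}\le\theta^2$ when $s_*$ is large.
\end{proof}

The second reduction compares two axes that differ in one point. It gives plane curves whose degree is
independent of $q$.

\begin{proposition}\label{prop:plane}
Put $D=66K^2/\sqrt\theta$. There are subsets $G_A'\subseteq G_A$ such that $|A\setminus G_A'|$ has average at most
$16\theta k$ and, for each $u\in G_A'$, all but at most $10\sqrt\theta\,q$ points of $B_A$ lie on a curve of degree at
most $D$ in the plane of $\cA/(A\setminus\{u\})$.
\end{proposition}
\begin{proof}
Call $A$ \emph{regular} if $|A\setminus G_A|\le k/4$. At most a fraction $12\theta$ of the axes are not regular. Let
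$A=\Lambda\cup\{u\}$ and $A'=\Lambda\cup\{u'\}$ be distinct regular axes. We first show that, in $\cA/\Lambda$, all but
$9\theta q$ points of $B_A\cap B_{A'}$ lie on a curve of degree at most $66K^2$.

Choose $J\subseteq G_A\cap G_{A'}$ of size $h=\lfloor\delta q\rfloor$. Let $T$ consist of the points of $B_A\cap B_{A'}$
that lie on the curves of Proposition~\ref{prop:curves} for both $(A,J)$ and $(A',J)$. This omits at most $8\theta q$
points, and we may assume that $|T|>h$. Let $\beta$ be a nonzero functional vanishing on $\Lambda\cup\{u,u'\}$. Complete
it to bases $\beta,\beta_1$ and $\beta,\beta_2$ of the functionals vanishing on $A$ and on $A'$, respectively. Then
$t_i=\beta_i/\beta$ $(i=1,2)$ are affine coordinates on the plane. Let $U\subseteq\F^T$ be spanned by the functions
$\xi/\beta$, where $\xi\in V^*$ vanishes on $(\Lambda\setminus J)\cup\{u,u'\}$. By the arc property, $\dim U=h+1$ and a
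nonzero element of $U$ has at most $h$ zeros.

Put $W_i=\langle1,t_i,\ldots,t_i^h\rangle$. On a curve $\Gamma$ belonging to $(A,J)$, the products of a linear form with a
form of degree $h$ in $\beta,\beta_1$ lie in a linear series of degree $\deg\Gamma+h\deg(x|_\Gamma)$, once the base divisor of
the pencil is removed. No point of $T$ is a base point of this pencil. Summing over the curves gives
\[
 \dim UW_1\le K\delta q+Kh+K\le2K(h+1).
\]
The same bound holds for $UW_2$. Apply Lemma~\ref{lem:plu} with $W=W_1+W_2$. After at most $h$ points are deleted from $T$,
we obtain $\dim W_1W_2\le H$, where $H=16K^2(h+1)$. Lemma~\ref{lem:grid} with $d_1=d_2=\lfloor h/2\rfloor$ now gives a curve of
degree at most $66K^2$ through all but $H$ of the remaining points. Since $h+H\le18K^2\delta q\le\theta q$, the assertion follows.

For each $(k-3)$-set $\Lambda$, choose regular axes $A_1,A_2,\ldots$ containing $\Lambda$ for as long as $B_{A_i}$ can be taken to
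add more than $\sqrt\theta\,q$ points to the union of its predecessors. At most $1/\sqrt\theta$ axes are chosen. For any other regular
$A\supset\Lambda$, the sets $B_A\cap B_{A_i}$ cover all but $\sqrt\theta\,q$ points of $B_A$. The union of the corresponding curves has
degree at most $D$ and misses at most $10\sqrt\theta\,q$ points of $B_A$.

For regular $A$, let $G_A'$ consist of those $u\in G_A$ for which $A$ was not chosen for $A\setminus\{u\}$. Otherwise put
$G_A'=\varnothing$. The average of $|A\setminus G'_A|$ is at most $3\theta k+12\theta k+o(k)$.
\end{proof}

Combining the last two propositions gives curves of bounded degree in projections of any fixed dimension. Put
$\theta_1=\eps/(4\rho)$, and let $D_1$ be an integer that bounds $KD$ for all $K$ in the finite list.

\begin{lemma}\label{lem:flat}
Fix $j\ge2$, and let $J\subseteq G_A'$ have size $j-1$. There is an irreducible curve $\Gamma\subset\PP^j$ containing at least
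$\theta_1q$ points of $\cA/(A\setminus J)$ with the following property:
\begin{itemize}
\item[$(*)$] for every $I\subsetneq J$, the hyperplanes through $I$ cut on the normalization of $\Gamma$ a series whose moving part has
degree at most $D_1(j-|I|)$.
\end{itemize}
In particular, $\deg\Gamma\le jD_1$.
\end{lemma}
\begin{proof}
The curves of Proposition~\ref{prop:curves} contain at least $\eps q/2-4\theta q\ge\eps q/4$ points of $B_A$. One of them, $\Gamma$,
contains at least $\theta_1q$ of these points. Let $u\in J$. The projection of $\Gamma$ by $(1:x:y_u)$ has degree at most $K\delta q$.
By \eqref{eq:theta}, it meets the curve of Proposition~\ref{prop:plane} in at least $\theta_1q-10\sqrt\theta\,q\ge10\sqrt\theta\,q$ points.
This exceeds $DK\delta q\le66\theta^{3/2}q$, so the projection is a component of that curve and has degree at most $D$. The map from $\Gamma$
onto it has degree at most $\deg(x|_\Gamma)\le K$. Hence the poles of $x$ and $y_u$ on the normalization are bounded by one divisor of degree at
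most $D_1$. Summing these divisors over $u\in J\setminus I$ proves $(*)$.
\end{proof}

\section{Dense arcs on curves and proof of the main theorem}

To identify the curves, we first show that a curve of nearly minimal degree carrying an arc of density above one half is a normal rational curve.
The proof combines sectional monodromy (see Rathmann~\cite{Rath87}) with a second-moment argument of the kind used in Tao's algebraic regularity
lemma~\cite{Tao15}.

\begin{lemma}\label{lem:dense}
Fix $j\ge6$ and $d<3\lfloor j/2\rfloor$, and let $q$ be large. Let $\Gamma\subset\PP^j$ be a geometrically irreducible nondegenerate curve of degree $d$
over $\F_q$. If $\Gamma(\F_q)$ contains an arc $T$ with $|T|\ge(1+\eps)q/2$, then $\Gamma$ is a normal rational curve.
\end{lemma}
\begin{proof}
Suppose that $d>j$. Write a $j$-tuple of points of $\Gamma$ as $(\bu,\bv)\in\Gamma^{j-2}\times\Gamma^2$. A generic tuple spans a generic hyperplane, which
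meets $\Gamma$ in $d-j$ further distinct points. We call these the \emph{residual} points. We claim that any $j$ points of a generic hyperplane section are
independent, and that for generic $(\bu,\bu')$ the surfaces
\begin{equation}\label{eq:surfaces}
 \{(\bv,Q)\}\quad\text{and}\quad\{(\bv,Q,Q')\}
\end{equation}
are geometrically irreducible, where $Q$ is residual to $(\bu,\bv)$ and $Q'$ to $(\bu',\bv)$.

The projection of $\Gamma$ from a point or from a tangent line is birational onto its image, since otherwise $d\ge2j-2$. In particular it is separable, so no point
lies on all tangent lines. The tangent line at a generic point $P_0$ cuts exactly the divisor $2P_0$ on the normalization. Indeed, otherwise $\lfloor j/2\rfloor$
generic tangent lines would cut disjoint divisors of degree at least three, all contained in one hyperplane section. It follows that a generic hyperplane $H_0$ through
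this tangent line cuts $2P_0$ and $d-2$ further distinct points. These form a generic hyperplane section of the projected curve in $\PP^{j-2}$.

The incidence variety of points of the normalization and hyperplanes is smooth. Over the strict henselization of the dual space at $H_0$, it therefore splits into
$d-2$ sections and an irreducible double cover. Thus the inertia group at $H_0$ acts on the generic hyperplane section as a transposition. The monodromy group of the
generic section is doubly transitive, because the variety of hyperplanes with two distinct marked points on the curve is irreducible. So this group is the full symmetric
group, and any $j$ points of the generic section are independent.

If $d=j+1$, both surfaces in \eqref{eq:surfaces} are birational to $\Gamma^2$. Suppose that $d\ge j+2$. We may take $H_0$ to be spanned by the tangent line and a generic
tuple $\bu_0\in\Gamma^{j-2}$. Let $\bv_0$ consist of two further simple points of its section. By double transitivity for the projected curve, $\bv_0$ is itself a generic
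point of $\Gamma^2$. Specialize $(\bu,\bv)$ and its hyperplane to $(\bu_0,\bv_0,H_0)$, keeping $\bu'$ generic and independent. Both $(\bu,\bu')$ and $(\bu',\bv)$ remain generic,
so inertia acts trivially on the separable closures of $\Fb(\bu,\bu')$ and $\Fb(\bu',\bv)$. It acts as a transposition on the residual points of $(\bu,\bv)$. Its conjugates in
the absolute Galois group of $\Fb(\bu,\bu',\bv)$ have the same properties, and they induce all such transpositions. The same holds with $\bu$ and $\bu'$ interchanged. Hence, for fixed
generic $(\bu,\bu')$, the geometric monodromy in $\bv$ is transitive on the pairs $(Q,Q')$. This proves the claim.

Call a hyperplane \emph{general} if it meets $\Gamma$ in $d$ distinct points, any $j$ of which span it. For a rational tuple $(\bu,\bv)$ spanning a general hyperplane, let $r(\bu,\bv)$
be the number of rational residual points. Put $r(\bu,\bv)=0$ for all other tuples. Apply the Lang--Weil estimate~\cite{LW54} to $\Gamma^2$ and to \eqref{eq:surfaces}. For all but
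$O(q^{2j-5})$ rational pairs $(\bu,\bu')$ we obtain
\[
 \sum_{\bv\in\Gamma(\F_q)^2}\bigl(r(\bu,\bv)-1\bigr)\bigl(r(\bu',\bv)-1\bigr)=O(q^{3/2}).
\]
The constants depend only on $j$ and $d$, since these curves form a bounded family and geometric irreducibility of fibres is a constructible condition. By the Cauchy--Schwarz inequality,
\[
 \sum_{\bu\in\mathcal U,\ \bv\in\mathcal V}r(\bu,\bv)=|\mathcal U||\mathcal V|+o(q^j)
\]
for all $\mathcal U\subseteq\Gamma(\F_q)^{j-2}$ and $\mathcal V\subseteq\Gamma(\F_q)^2$.

Take $\mathcal U=T^{j-2}$. Since $T$ is an arc, a residual point of a tuple in $T^j$ lies outside $T$. Exchanging it with the last point of the tuple shows that the sum for $\mathcal V=T\times T$
is at most the sum for $\mathcal V=T\times(\Gamma(\F_q)\setminus T)$. Therefore
\[
 |T|^j\le|T|^{j-1}(q-|T|)+o(q^j),
\]
which contradicts $|T|\ge(1+\eps)q/2$.
\end{proof}

We now show that a curve which serves for many sets $J$ in Lemma~\ref{lem:flat} satisfies the hypotheses just used. Put $\gamma=\eps/4$.

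\begin{lemma}\label{lem:many}
Let $j$ be large in terms of $\eps$ and $D_1$, and let $\cT$ be an arc of size $N+j-1$ in $\PG(j,q)$. Suppose that an irreducible curve $\Gamma$ contains at least $\theta_1q$ points of $\cT$ and
satisfies $(*)$ for at least a fraction $(1-\gamma)^j$ of the $(j-1)$-subsets $J\subset\cT$. Then $\cT$ lies on a normal rational curve.
\end{lemma}
\begin{proof}
The curve is nondegenerate because it contains more than $j$ points of an arc. It has bounded degree and shares $\theta_1q$ points with each of its conjugates, so it is defined over $\F_q$.
Put $i_0=\lceil\log_2(jD_1)\rceil+1$. We claim that, for all but a fraction $o(1)$ of the subsets $I\subset\cT$ of size $j-i_0$, the hyperplanes through $I$ have base divisor exactly $I\cap\Gamma$.

A random $I$ contains a singular point of $\Gamma$ with probability $O(1/q)$. Suppose that $\langle I\rangle$ contains the tangent line at some $a\in I\cap\Gamma$, and list the other points of $I$ in order.
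One of them lies in the span of this line and the earlier points. That span contains at most $j$ points of $\cT$, so this event also has probability $O(1/q)$.

It remains to exclude points of $\Gamma\cap\langle I\rangle$ outside $I$. For $2\le h\le j-i_0$, call an $h$-subset of $\cT$ \emph{special} if some point of $\Gamma$ is a linear combination of it with all
coefficients nonzero. By a theorem of Erd\H{o}s~\cite{Erd64}, a sufficiently large $h$-uniform hypergraph of fixed positive density contains a complete $h$-partite hypergraph with any prescribed part sizes.
Suppose that the special $h$-sets have positive density, and take parts of total size $j$, as equal as possible. Their union is independent and spans a hyperplane. Different transversals give different points of
$\Gamma$ in this hyperplane. If $h\ge i_0$, at least $i_0$ parts have two or more elements, so there are at least $2^{i_0}$ transversals. If $h<i_0$, there are at least $\lfloor j/i_0\rfloor^2$. For large $j$ both
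numbers exceed $jD_1\ge\deg\Gamma$, a contradiction. This proves the claim.

Hence at least a fraction $(1-\gamma)^j-o(1)$ of the sets $J$ satisfy $(*)$ and contain a set $I$ as in the claim. For these,
\[
 j\le\deg\Gamma\le|I\cap\Gamma|+D_1i_0.
\]
Thus $\deg\Gamma\le j+D_1i_0<3\lfloor j/2\rfloor$ and $|J\cap\Gamma|\ge j-D_1i_0$. If $\mu=|\cT\cap\Gamma|/|\cT|$, the last inequality gives
\[
 (1-\gamma)^j-o(1)\le j^{D_1i_0}\mu^{\,j-D_1i_0}.
\]
Since $i_0=O(\log j)$, we get $\mu\ge1-2\gamma$ for large $j$. By \eqref{eq:N},
$|\cT\cap\Gamma|\ge(1-\eps/2)(\frac12+\eps)q\ge(1+\eps)q/2$. Lemma~\ref{lem:dense} shows that $\Gamma$ is a normal rational curve, and Lemma~\ref{lem:grs}(3) gives $\cT\subset\Gamma$.
\end{proof}

It remains to deduce that most plane projections lie on conics, and to pass from these to the whole code by duality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call an axis \emph{typical} if $|A\setminus G_A'|\le\gamma(k-2)/2$. By Proposition~\ref{prop:plane}, Markov's inequality and \eqref{eq:theta}, at least $9/10$ of the axes are typical. Let $X_A$ be the set of $u\in A$ for which
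$\cA/(A\setminus\{u\})$ does not lie on a conic.

Suppose that at least $1/10$ of all axes are typical and satisfy $|X_A\cap G_A'|>k/10$. Fix a large $j$, and choose an axis $A$ and a $(j-1)$-subset $J\subset A$ at random. With probability at least $(1-\gamma/2)^j/101$, the set $J$ is
contained in $G_A'$ and meets $X_A$. The same bound holds conditionally on some value $\Lambda$ of $A\setminus J$, and then $J$ is a uniformly random subset of $\cT=\cA/\Lambda$. Lemma~\ref{lem:flat} attaches a curve to each successful $J$.
Each of these curves contains at least $\theta_1q$ points of $\cT$, and two distinct ones meet in $O(1)$ points. So there are at most $2/\theta_1$ of them, and one satisfies $(*)$ for a fraction at least
\[
 \frac{\theta_1}{202}(1-\gamma/2)^j\ge(1-\gamma)^j
\]
of the sets $J$, provided $j$ is large. By Lemma~\ref{lem:many}, $\cT$ lies on a normal rational curve. Its projection from any $j-2$ of its points then lies on a conic. This contradicts $J\cap X_A\ne\varnothing$.

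Consequently at least $4/5$ of all axes satisfy $|X_A|\le(\gamma/2+1/10)k\le k/4$. Consider such an axis, and label the arc of $\cC^\perp$ in $\PG(n-k-1,q)$ by $\cA$. For $u\in A\setminus X_A$, the code $\cC$ shortened on $A\setminus\{u\}$ is GRS.
Hence so is its dual, the restriction of $\cC^\perp$ to $A^c\cup\{u\}$. Since $|A^c|=n-k+2$, Lemma~\ref{lem:grs}(2) shows that all points of the dual arc with labels outside $X_A$ lie on one normal rational curve. The curves obtained from two such axes
share at least $n-k/2\ge n-k+2$ points, so they are all the same curve.

A point of the dual arc off this curve would have its label in at least $4/5$ of all axes. But each label belongs to a fraction $(k-2)/n\le2/3$ of the axes, by \eqref{eq:N}. Thus the whole dual arc lies on the curve. Therefore $\cC^\perp$ is GRS, and so is $\cC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL19} S.~Ball and M.~Lavrauw, Arcs in finite projective spaces, \emph{EMS Surv. Math. Sci.} 6 (2019), 133--172.

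\bibitem{BTB88} A.~A.~Bruen, J.~A.~Thas and A.~Blokhuis, On M.D.S. codes, arcs in $\PG(n,q)$ with $q$ even, and a solution of three fundamental problems of B.~Segre, \emph{Invent. Math.} 92 (1988), 441--459.

\bibitem{Casse69} L.~R.~A.~Casse, A solution to Beniamino Segre's ``Problem $I_{r,q}$'' for $q$ even, \emph{Atti Accad. Naz. Lincei Rend.} (8) 46 (1969), 13--20.

\bibitem{CH26} B.~Chen and J.~Huang, On the MDS conjecture in even characteristic, arXiv:2610.28208v1.

\bibitem{CHWZ26} B.~Chen, J.~Huang, H.~Wu and G.~Zhang, The linear MDS conjecture, arXiv:2612.43509.

\bibitem{Erd64} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{HD26} D.~Han and L.~Duan, Arcs of size $q+1$ in characteristic two, arXiv:2612.37627.

\bibitem{HD26odd} D.~Han and L.~Duan, Arcs of size $q+1$ in odd characteristic, arXiv:2612.37589.

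\bibitem{Kumar26} Kumar, report on the MDS conjecture in characteristic two (2026), as described in \cite{CH26,CHWZ26}.

\bibitem{LW54} S.~Lang and A.~Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{Lec14} C.~Lecouvey, Pl\"unnecke and Kneser type theorems for dimension estimates, \emph{Combinatorica} 34 (2014), 331--358.

\bibitem{Pet12} G.~Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.

\bibitem{Rath87} J.~Rathmann, The uniform position principle for curves in characteristic $p$, \emph{Math. Ann.} 276 (1987), 565--579.

\bibitem{Segre55} B.~Segre, Curve razionali normali e $k$-archi negli spazi finiti, \emph{Ann. Mat. Pura Appl.} 39 (1955), 357--379.

\bibitem{SR86} G.~Seroussi and R.~M.~Roth, On MDS extensions of generalized Reed--Solomon codes, \emph{IEEE Trans. Inform. Theory} 32 (1986), 349--354.

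\bibitem{ST93} L.~Storme and J.~A.~Thas, M.D.S. codes and arcs in $\PG(n,q)$ with $q$ even: an improvement of the bounds of Bruen, Thas, and Blokhuis, \emph{J. Combin. Theory Ser. A} 62 (1993), 139--154.

\bibitem{Tao15} T.~Tao, Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets, \emph{Contrib. Discrete Math.} 10 (2015), 22--98.

\end{thebibliography}

\end{document}
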